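# The analytic spreads of non-Noetherian symbolic Rees algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every regular local ring containing ℚ, we determine the possible heights and symbolic analytic spreads of analytically irreducible primes whose symbolic Rees algebra is not Noetherian. All values allowed by the elementary bounds occur, with one exception: an analytically irreducible space curve has symbolic analytic spread 2 if and only if its symbolic Rees algebra is Noetherian. This criterion fails for primes that are not analytically irreducible, which answers a question of Cutkosky and Sarkar.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a regular local ring of dimension $d$, and let $I$ be a radical ideal. Put
$$T(I)=\bigoplus_{n\ge0}I^{(n)}\tau^n,\qquad \mathcal F(I)=T(I)/\mathfrak mT(I),\qquad \ell_s(I)=\dim\mathcal F(I).$$
Thus $\ell_s(I)$ is the analytic spread of the symbolic filtration in the sense of Cutkosky and Sarkar [CS]. It differs from the growth invariant studied in [DM, M].

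The *type* of a prime $\mathfrak p$ is the triple $(d,\operatorname{ht}\mathfrak p,\ell_s(\mathfrak p))$. We call $\mathfrak p$ *analytically irreducible* if $\mathfrak p\hat R$ is prime.

### Previous results

The first non-Noetherian algebras $T(\mathfrak p)$ in regular rings are due to Roberts [R]. Goto, Nishida and Watanabe [GNW] found examples among monomial space curves. For $I\ne\mathfrak m$, Cutkosky and Sarkar [CS, Theorem 4.6 and Proposition 3.7] proved
$$\ell_s(I)\le d-1,\qquad\text{and}\qquad \ell_s(I)\ge \operatorname{ht}I\ \text{ if $T(I)$ is Noetherian.}\tag{1}$$

They showed that the values $0,1,2$ all occur for space curves [CS, Theorem 1.11]. Their non-Noetherian examples have types $(3,2,1)$ and $(a+3,a+2,a)$ for $a\ge0$. These are analytically reducible primes in localized polynomial rings over ℂ. They left open whether type $(3,2,2)$ can be non-Noetherian.

Cutkosky's subsequent papers [C1, C2, C3] characterize the equality $\ell=d$ for rational divisorial filtrations, finally over every Noetherian local ring. That characterization does not distinguish the values below $d$. To my knowledge, the only non-Noetherian types previously computed are those of [CS]. Adjoining variables to them gives only $\ell_s=\operatorname{ht}\mathfrak p-1$ or $\operatorname{ht}\mathfrak p-2$.

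### New results

**Theorem A.** *Let $R$ be any regular local ring of dimension $d$ containing ℚ. It has an analytically irreducible prime $\mathfrak p$ of type $(d,h,\ell)$ with $T(\mathfrak p)$ non-Noetherian if and only if*
$$2\le h\le d-1,\qquad 0\le \ell\le d-1,\qquad (d,h,\ell)\ne(3,2,2).$$
*For $2\le h\le d-1$, it has one with $T(\mathfrak p)$ Noetherian if and only if $h\le\ell\le d-1$.*

The exception comes from a finite generation criterion that holds in every characteristic, including mixed characteristic.

**Theorem B.** *Let $\mathfrak p$ be an analytically irreducible prime of height two in a three-dimensional regular local ring. Then $T(\mathfrak p)$ is Noetherian if and only if $\ell_s(\mathfrak p)=2$.*

Huneke's criterion [Hu] asks for two elements satisfying an exact length equality. Theorem B asks only that the fiber cone have dimension two.

**Theorem C.** *For every field $k$ of characteristic zero, $k[x_1,x_2,x_3]_{(x)}$ has a prime $\mathfrak p$ of type $(3,2,2)$ with $T(\mathfrak p)$ non-Noetherian.*

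So the example asked for in [CS] exists in $k[x_1,x_2,x_3]_{(x)}$ but not in $k[[x_1,x_2,x_3]]$. The examples with $\ell<h$ are explicit. For instance, in characteristic zero the branch
$$(t^{15},\ t^{21}+t^{34},\ t^{35}+t^{54})$$
has $\ell_s=0$.

**Conventions.** Polynomial ideals are localized at the origin when we form $T$ and $\mathcal F$. A *general* choice is a rational point of a suitable dense open subset of an affine space over ℚ. Geometric assertions about such choices are made over ℂ.

## 2. Tools

The first lemma is known; see [KT] and its use in [C3].

**Lemma 2.1.** *Suppose a $k$-algebra $\mathcal F$ maps to a finitely generated $k$-domain $D$, and its image contains algebraically independent elements $\xi_1,\dots,\xi_r$. Then $\dim\mathcal F\ge r$.*

*Proof.* By generic freeness, $D_a$ is faithfully flat over $k[\xi]_a$ for some $a\neq0$. Lift a chain of primes of length $r$ from $k[\xi]_a$ to $D_a$, and contract it to $\mathcal F$. ∎

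**Lemma 2.2.** *Let $(R,k)\to(R',k')$ be a flat local homomorphism of regular local rings, with $I$ and $IR'$ radical. Then $T(IR')$ is Noetherian if and only if $T(I)$ is, and $\mathcal F(IR')=\mathcal F(I)\otimes_kk'$. In particular $\ell_s(IR')\ge\ell_s(I)$.*

*Proof.* By flatness, $R'/I^{(n)}R'$ and $R'/IR'$ have the same associated primes. Hence $I^{(n)}R'=(IR')^{(n)}$. The assertions follow by faithful flatness. ∎

**Lemma 2.3.** *Let $\mathfrak p'=(\mathfrak p,y)\subset R[[y]]$. Then $T(\mathfrak p')$ is Noetherian if and only if $T(\mathfrak p)$ is, and $\mathcal F(\mathfrak p')_{\rm red}=\mathcal F(\mathfrak p)_{\rm red}[Y]$.*

*Proof.* The ideal $\mathfrak p'^{(n)}$ consists of the series $\sum a_iy^i$ with $a_i\in\mathfrak p^{(n-i)}$ for $i<n$. So $T(\mathfrak p')$ is generated over $R[[y]]$ by $T(\mathfrak p)$ and $Y=y\tau$, and it has $T(\mathfrak p)$ as a quotient.

The kernel of $\mathcal F(\mathfrak p)[Y]\to\mathcal F(\mathfrak p')$ is spanned by the elements $a\tau^nY^i$ with $i\ge1$ and $a\in\mathfrak p^{(n+1)}$. These are nilpotent, because $a^{n+1}\in\mathfrak m\,\mathfrak p^{(n(n+1))}$. ∎

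### A test for infinite generation

The following test adapts the mechanism of Zariski's example [Z]. Let $R=K[x_1,\dots,x_d]_{(x)}$ for a field $K$. Let $X$ be the blow-up of $\mathfrak m$, with exceptional divisor $\mathbb P^{d-1}$, and put $\mathcal O_X(H)=\mathfrak m\mathcal O_X$.

Write $\varphi=\sum\varphi_j$ for the expansion of $\varphi\in R$ into forms. Given an integral curve $B\subset\mathbb P^{d-1}$, put
$$o(\varphi)=\inf\{j:\varphi_j|_B\neq0\}.$$
This is a valuation on $R$, possibly taking the value $\infty$.

For an ideal sheaf $\mathcal J$ and an integral curve $\gamma\not\subset V(\mathcal J)$, let $i(\gamma,\mathcal J)$ be the degree of the divisor that $\mathcal J$ defines on the normalization of $\gamma$.

**Lemma 2.4.** *Let $I\ne\mathfrak m$ be radical, $\lambda>0$ rational, $n_0\ge1$, and $\mathcal J\subset\mathcal O_X$ a coherent ideal. Assume:*

* *(a) $B\not\subset V(\mathcal J)$, and $\mathcal J\subset I^{n_0}$ at the generic points of $V(I)$.*
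* *(b) Each integral curve $\gamma\subset\mathbb P^{d-1}$ satisfies one of two conditions. Either $\gamma\not\subset V(\mathcal J)$ and $i(\gamma,\mathcal J)\le n_0\lambda\deg\gamma$, or $\mathcal J(jH)\otimes\mathcal O_\gamma$ is generically generated by global sections for some integer $j\le n_0\lambda$.*
* *(c) $o(\varphi)>\lambda n$ for all $n\ge1$ and $\varphi\in I^{(n)}$.*

*Then $T(I)$ is not Noetherian.*

*Proof.* Blow up $\mathcal J$, and write its inverse image as $\mathcal O(-G)$. By (b) and the relative ampleness of $-G$, the divisor $n_0\lambda H-G$ is nef on the closed fiber. Since $aH-G$ is ample for $a\gg0$, so is $n_0(\lambda+\varepsilon)H-G$ for every rational $\varepsilon>0$.

Some multiple $jH-rG$ of this divisor is globally generated. By (a), its sections are elements of $\mathfrak m^j\cap I^{(rn_0)}$. One of them generates at the generic point of $B$, and so has $o=j=rn_0(\lambda+\varepsilon)$.

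If $T(I)$ had finitely many homogeneous generators, (c) would give $\lambda'>\lambda$ with $o\ge\lambda'n$ on every $I^{(n)}$. This is a contradiction for small $\varepsilon$. ∎

We shall twice take $B$ to be the cuspidal cubic parametrized by $(1:z:z^3)$. A form of degree $j$ restricts to a polynomial in $z$ of degree at most $3j$ with no $z^{3j-1}$ term. Therefore:

> **(∗)** If this restriction is nonzero and divisible by a polynomial $Q$ of degree at least $3j$, then the roots of $Q$ sum to zero.

## 3. Proof of Theorem B

One direction is (1). For the other, assume $\ell_s(\mathfrak p)=2$. By Lemma 2.2 we may assume that $R$ is complete. Let $v$ be the order valuation of $R_{\mathfrak p}$, and put $T=T(\mathfrak p)$.

**Step 1: a pencil.** Choose a minimal prime $\mathfrak P$ of $\mathfrak mT$ with $\dim T/\mathfrak P=2$. It is homogeneous, and $T/\mathfrak P$ has transcendence degree at least two over $k$. So there are $n\ge1$ and $f,g\in\mathfrak p^{(n)}$ with $f\tau^n,g\tau^n$ algebraically independent modulo $\mathfrak P$.

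We may alter $f$ and $g$ by elements of $\mathfrak m\mathfrak p^{(n)}$. First arrange that $v(f)=n$. Next choose $b\in R$ with $v(b)=n$ whose initial form in $\operatorname{gr}R_{\mathfrak p}$ is coprime to that of $f$. After adding an element of $\mathfrak p^{n+1}$, we may assume by prime avoidance that $b$ is coprime to $f$.

Choose $z\in\mathfrak m\setminus\mathfrak p$ coprime to $f$. A prime factor of $f$ divides $g+z^ib$ for at most one $i\geq 1$. The same holds for their degree $n$ forms in $\operatorname{gr}R_{\mathfrak p}$. So we may assume that $f,g$ are coprime and generate a reduction of $\mathfrak p^nR_{\mathfrak p}$.

Let $W$ be the normalized blow-up of $(f,g)$. Its closed fiber has dimension one, so every exceptional divisor dominates a component of $V(f,g)$. Exactly one of them, $F$, dominates $V(\mathfrak p)$, and its valuation is $v$. Let $F'$ be the union of the others. The preimage of $V(f,g)$ is $F\cup F'$.

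**Step 2: some curve of the closed fiber is not contained in $F'$.** Let $A$ be the normalization of $R[g/f]$, so that $\operatorname{Spec}A$ is a chart of $W$. The degree zero part of $T[1/f\tau^n]$ is
$$A'=\{a\in R[1/f]:v(a)\ge0\}=\Gamma(\operatorname{Spec}A\setminus F',\mathcal O).$$
The prime $\mathfrak P$ induces a prime $\mathfrak P'\supset\mathfrak mA'$, modulo which $g/f$ is transcendental over $k$. Hence $\eta=\mathfrak P'\cap A$ is the generic point of a curve $C$ in the closed fiber. The ring $A_\eta$ is excellent, normal and two-dimensional, so its completion is a domain.

Suppose $\eta\in F'$, and let $\mathfrak a\subset A_\eta$ define $F'$. This ideal has height one. The Hartshorne–Lichtenbaum theorem [Ha, Theorem 3.1] therefore gives $H^2_{\mathfrak a}(N)=0$ for every $A_\eta$-module $N$. By Serre's criterion, $\operatorname{Spec}A_\eta\setminus F'$ is affine, so it equals $\operatorname{Spec}(A'\otimes_AA_\eta)$. Then no prime of $A'$ lies over $\eta$, contradicting the existence of $\mathfrak P'$. Thus $C\not\subset F'$.

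**Step 3: two disjoint divisors.** We use the device that contracts components of curves over henselian bases [BLR, §6.7]. Choose distinct closed points $y_1,y_2\in C\setminus F'$ lying on no other component of the closed fiber. Choose a nonunit of $\mathcal O_{W,y_i}$ that does not vanish on $C$. Let $D_i$ be the part of its divisor consisting of the components through $y_i$.

Each component of $D_i$ is irreducible and proper over the complete ring $R$, so its closed fiber is connected. The point $y_i$ is isolated in that fiber, and is therefore the whole fiber. It follows that the $D_i$ are Cartier, finite over $R$, disjoint from each other, and disjoint from $F'$.

Since $R$ is factorial, the pushforward of $D_i$ is the divisor of a nonunit $u_i\in R$. As $D_i\cap F'=\emptyset$, this element lies in no minimal prime of $(f,g)$ other than $\mathfrak p$. Hence
$$\operatorname{div}_W(u_i)=D_i+c_iF.$$
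Here $c_i>0$, because $u_i$ vanishes on $C$.

Put $c=c_1c_2$ and $J=(u_1^{c_2},u_2^{c_1})$. Then $J\mathcal O_W=\mathcal O_W(-cF)$, and so
$$\mathfrak p^{(cj)}=H^0(W,\mathcal O_W(-cjF))=\overline{J^j}\qquad(j\ge0).$$
Thus the $c$-th Veronese subalgebra of $T$ is finitely generated. Each module $\bigoplus_j\mathfrak p^{(cj+i)}$ is isomorphic to an ideal of that subalgebra, so $T$ is Noetherian. ∎

## 4. Proof of Theorem C

In $k[x_1,x_2,x_3]$ put
$$c=x_2^3-x_1^2x_3,\qquad y=x_3-x_2,\qquad q=x_1(x_2-2x_1).$$
Let $B=V(c)\subset\mathbb P^2$ be the cuspidal cubic. The radical ideal $I'=(y,cq)$ defines five collinear points. Three of them lie on $B$, with parameters $z=-1,0,1$. Let $I''$ define the twelve points of $B$ with $z=2,\dots,13$, and put $I=I'\cap I''$.

**The analytic spread is two.** Since $y$ vanishes at none of the twelve points, interpolation gives a form $u$ of degree $11$ with $q^{11}+y^{11}u\in I''$. Then
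$$g=c^{11}(q^{11}+y^{11}u)\in I'^{\,11}\cap I''^{(12)}.$$
Hence $g\in I^{(11)}$ and $yg\in I^{(12)}$.

The inclusion $T(I)\subset T(I')$ induces a map $\mathcal F(I)\to\mathcal F(I')=k[Y,Z]$, where $Y=y\tau$ and $Z=cq\tau$. It sends $g\tau^{11}$ to $Z^{11}$ and $yg\tau^{12}$ to $YZ^{11}$. By Lemma 2.1 and (1), $\ell_s(I)=2$.

**The algebra is not Noetherian.** Apply Lemma 2.4 with $\lambda=5$, $n_0=1$, and $\mathcal J$ the ideal of the strict transform of $V(I)$. Here $i(\gamma,\mathcal J)$ is the sum of the multiplicities of $\gamma$ at the seventeen points. It equals $15$ for $\gamma=B$. Otherwise it is at most $(3+1+1)\deg\gamma$, by Bézout's theorem. This gives (b). Condition (c) follows from (∗), since the fifteen parameters sum to $90\ne0$.

**Passing to a prime.** We follow the idea of Roberts [R]. Represent the points by vectors $p_1,\dots,p_{17}\in k^3$. By the Chinese remainder theorem there is a polynomial map $\gamma:\mathbb A^1\to\mathbb A^3$ with
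$$\gamma(i+s)\equiv sp_i \pmod{s^{17}}\qquad(1\le i\le17)$$
and with no other zeros. To exclude other zeros, choose $\gamma_1\neq0$ first, and require $\gamma_2\equiv1$ modulo its remaining irreducible factors.

Let $\mathfrak p$ be the prime ideal of the image. Since $\gamma$ is finite, $\mathfrak pk[[x]]$ is the ideal of the seventeen formal branches $\gamma(i+s)$.

Forms of any degree at least $17$ take arbitrary values at the $p_i$. So there is a vector $\psi$ of power series of order at least $17$ with $\gamma(i+s)=sp_i+\psi(sp_i)$ for all $i$. The automorphism $x\mapsto x+\psi(x)$ carries $\mathfrak pk[[x]]$ to $Ik[[x]]$. Lemma 2.2 finishes the proof. ∎

## 5. Branches with analytic spread below the height

Let $\operatorname{char}k=0$ and $h\ge2$. Take pairwise coprime integers $a_0,\dots,a_h\ge2$. Put $w=\prod a_i$ and $w_i=w/a_i$, and let $\Lambda=\sum\mathbb Nw_i$.

Fix $1\le s\le h$ and positive integers $\delta_1,\dots,\delta_s$ such that, for all $i$ and all $l\neq i$,
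$$w+\delta_i\notin\Lambda,\qquad \delta_i<2\delta_l,\qquad \delta_i-\delta_l\notin\Lambda.\tag{2}$$
Put $\epsilon_i=t^{\delta_i}$ for $i\le s$, and $\epsilon_i=0$ for $i>s$.

**Proposition 5.1.** *Let $\mathfrak p\subset R=k[[x_0,\dots,x_h]]$ be the ideal of the branch*
$$x_0=t^{w_0},\qquad x_i=t^{w_i}(1+\epsilon_i)\quad(1\le i\le h).$$
*Then $\mathcal F(\mathfrak p)_{\rm red}$ is a polynomial ring in $h-s$ variables. In particular, by (1), $T(\mathfrak p)$ is not Noetherian.*

*Proof.* Grade $S=k[x]$ by $\deg x_i=w_i$. In this proof, homogeneous components and orders refer to this grading.

The forms $f_i=x_i^{a_i}-x_0^{a_0}$ have degree $w$ and generate the ideal $\mathfrak p_0$ of the monomial curve $x_i=t^{w_i}$. Indeed, $S/(f)$ has the $k[x_0]$-basis $\prod_{i\ge1}x_i^{c_i}$ with $c_i<a_i$, and the degrees of these monomials are distinct modulo $w_0$. Thus $\mathfrak p_0^{(n)}=\mathfrak p_0^n$, and
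$$(\mathfrak p_0^n)_{nw+u}=0\quad\text{if }u\notin\Lambda.\tag{3}$$

*A membership test.* For $\varphi\in S_j$ put $\bar\varphi=\varphi(1,1+y_1,\dots,1+y_h)$. Define a homomorphism $\Psi:R\to k[[t,y]]$ by
$$\Psi(\varphi)=\sum_jt^j\,\bar\varphi_j(y+\epsilon).$$
We claim that $\varphi\in\mathfrak p^{(n)}$ if and only if $\Psi(\varphi)\in(y)^n$.

The map $\Psi$ extends to a local homomorphism $R_{\mathfrak p}\to k((t))[[y]]$. The minimal polynomial of $x_i \bmod \mathfrak p$ over $k[[x_0]]$ is separable, so it maps to a unit times $y_i$. These $h$ polynomials therefore form a regular system of parameters of $R_{\mathfrak p}$, and the claim follows.

The same argument with $\epsilon=0$ shows that the map
$$\rho_j:S_j\to k[y]/(y)^n,\qquad \varphi\mapsto\bar\varphi,$$
has kernel $(\mathfrak p_0^n)_j$. So the initial form of any $\varphi\in\mathfrak p^{(n)}$ lies in $\mathfrak p_0^n$. Hence $\varphi$ has order at least $nw$, and $\varphi_{nw}=P(f)$ for a unique form $P$ of degree $n$. The rule $\varphi\tau^n\mapsto P$ defines a homomorphism
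$$\theta:\mathcal F(\mathfrak p)\to k[X_1,\dots,X_h].$$

*The kernel of $\theta$ is nil.* Choose $c$ so that $\Lambda$ contains all integers $\ge c$. The $\bar f_i$ are local coordinates at $y=0$, and monomials in $x$ map to units. So $\rho_j$ is surjective for $j\ge nw+c$.

The coefficient of $t^j$ in $\Psi(\varphi)$ is $\bar\varphi_j$ plus terms involving only lower components of $\varphi$. We can therefore solve for successive components. This shows that for $j\ge nw+c$, every nonzero element of $(\mathfrak p_0^n)_j$ is the initial form of an element of $\mathfrak p^{(n)}$.

Now let $\varphi\in\mathfrak p^{(n)}$ have order $j\ge nw+c+w$. Write $\varphi_j=\sum x_ig_i$ with $g_i\in(\mathfrak p_0^n)_{j-w_i}$. Lifting the $g_i$ and subtracting raises the order of $\varphi$. Since $\mathfrak m\mathfrak p^{(n)}$ is closed, iteration gives $\varphi\in\mathfrak m\mathfrak p^{(n)}$. Consequently every homogeneous element of $\ker\theta$ has $(c+w)$-th power zero.

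*The image of $\theta$ is $k[X_{s+1},\dots,X_h]$.* It contains this ring, because $f_i\in\mathfrak p$ for $i>s$.

Conversely, let $\varphi\in\mathfrak p^{(n)}$ with $n\geq 1$ and $\varphi_{nw}=P(f)$. Fix $i\le s$, and put $\delta=\min\delta_l$. For $u<\delta$, the coefficient of $t^{nw+u}$ in $\Psi(\varphi)$ is $\bar\varphi_{nw+u}$, so $\varphi_{nw+u}\in\mathfrak p_0^n$. By (2) and (3), $\varphi_{nw+\delta_i-\delta_l}=0$ for $l\ne i$.

Since $\delta_i<2\delta$, no second derivatives contribute to the coefficient of $t^{nw+\delta_i}$. That coefficient gives
$$\bar\varphi_{nw+\delta_i}+\partial\bar\varphi_{nw}/\partial y_i\in(y)^n.$$
The second term lies in $(y)^{n-1}$, so $\varphi_{nw+\delta_i}\in\mathfrak p_0^{n-1}$. As $w+\delta_i\notin\Lambda$, this component is zero by (3).

Hence $\partial\bar\varphi_{nw}/\partial y_i\in(y)^n$. Its part of degree $n-1$ is $a_i(\partial P/\partial X_i)(a_1y_1,\dots,a_hy_h)$. So $\partial P/\partial X_i=0$, and $P$ does not involve $X_i$. ∎

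**Data satisfying (2) exist for all $h$ and $s$.** The number $\phi=hw-\sum w_i$ is not in $\Lambda$. Indeed, an equation $hw=\sum c_iw_i$ with all $c_i\ge1$ forces $a_i\mid c_i$, so its right side is at least $(h+1)w$.

Take the $a_i$ to be distinct primes in $(M,2M)$ with $M\gg0$, and put $\delta_i=\phi-w-w_i$. Then $w+\delta_i=\phi-w_i\notin\Lambda$. Also $\delta_i/w\to h-1$ as $M\to\infty$, and $0<|\delta_i-\delta_l|<w/2M<\min w_j$ for $i\neq l$. So (2) holds.

The example in the introduction has $a=(7,5,3)$ and $\delta=(13,19)$. None of $6,118,124$ lies in $\langle15,21,35\rangle$.

## 6. Primes of height two in dimension at least four

Fix a smooth curve $B\subset\mathbb P^3_{\mathbb Q}$ of genus 2 and degree 5 such that $5K_B-2H$ is not torsion.

To construct one, note that $y^2=x^6+2$ is a double cover of $y^2=u^3+2$. On the latter curve, $(-1,1)$ has infinite order by Nagell–Lutz, since its double has $u=17/4$. Pulling back gives a non-torsion class $\eta$ of degree zero. If $\infty$ is a rational point at infinity, one of the very ample classes $5\infty$ and $5\infty+\eta$ serves as $H$.

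Let $\mathfrak q\subset\mathbb Q[x_1,\dots,x_4]$ be the ideal of $B$. Two forms in $\mathfrak q_e$ give sections of the twisted conormal bundle $N_B^*(e)$. Call the pair *transverse* if their wedge is nonzero and has reduced zero divisor $\Sigma$. This is an open condition. By generic transversality, it holds for a general pair from any space of forms generating $N_B^*(e)$. We have
$$\Sigma\sim(2e-4)H-K_B,\qquad \deg\Sigma=5\lambda,\quad\text{where }\lambda=2e-\tfrac{22}5 .$$
The degree zero class $\lambda H-\Sigma$ is not torsion.

**Lemma 6.1.** *Let $R=K[x_1,\dots,x_4]_{(x)}$ with $\operatorname{char}K=0$. Let $J=(g_1,\dots,g_r)\subset\mathfrak qR$, where $g_i\in\mathfrak m^{e_i}$, $e_1=e_2=e$, and all $e_i\le\lambda$. View $g_i$ as a section $\tilde g_i$ of $\mathcal O_X(e_iH)$. Suppose that the degree $e$ forms of $g_1,g_2$ are transverse, and that all $\tilde g_i$ lie in $(\tilde g_1,\tilde g_2)$ along $B$.*

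*If $I$ is the ideal of the closure of $V(J)\setminus V(\mathfrak q)$, then $T(I)$ is not Noetherian.*

*Proof.* Let $V\subset X$ be the strict transform of $V(\mathfrak q)$. Put $\mathcal J_0=(\tilde g_1,\dots,\tilde g_r)$ and $\mathcal J=\mathcal J_0:\mathcal I_V$. Along $B\setminus\Sigma$ we have $\mathcal J_0=\mathcal I_V$.

At a point of $\Sigma$, express $\tilde g_1,\tilde g_2$ in terms of two generators of $\mathcal I_V$. The determinant of the resulting matrix vanishes simply on $B$. Row and column operations therefore give regular parameters $s,y_1,y_2,z$, with $s$ defining $\mathbb P^3$, such that
$$\mathcal I_V=(y_1,y_2),\qquad\mathcal J_0=(y_1,zy_2),\qquad\mathcal J=(y_1,z).\tag{4}$$

Apply Lemma 2.4 with $n_0=1$. Condition (a) is clear. For (b), we have $i(B,\mathcal J)=5\lambda$. At the generic point of any other curve, $\mathcal J=\mathcal J_0$, and $\mathcal J_0(jH)$ is globally generated for $j=\max e_i$.

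For (c), let $\varphi\in I^{(n)}$ with $j=o(\varphi)<\infty$. By (4), $\varphi\in(y_1,z)^n$ at each point of $\Sigma$. Restricting to $V$ and dividing by $s^j$ shows that $\varphi_j|_B$ vanishes on $n\Sigma$. So $j\ge\lambda n$. Equality would make $\lambda H-\Sigma$ torsion. ∎

From now on $e$ is large, so that $\mathfrak q_e$ generates the ideal sheaf of $B$ and $e<\lambda$.

**Proposition 6.2.** *There is a homogeneous, geometrically prime ideal $\mathfrak p$ over ℚ of type $(4,2,2)$ such that $T(\mathfrak p)$ is not Noetherian and $\mathcal F(\mathfrak p)_{\rm red}$ is a polynomial ring.*

*Proof.* Take general $f,g\in\mathfrak q_e$. By Bertini's theorem and (4), $(f,g)=\mathfrak p\cap\mathfrak q$, where $\mathfrak p$ defines a smooth, geometrically irreducible curve $C$. This is a general link in the sense of [PS]. By Lemma 6.1, $T(\mathfrak p)$ is not Noetherian.

Let $X_1$ be the blow-up of $\mathbb P^3$ along $C$, with exceptional divisor $E$. By (4), the sections $f,g$ of $eH-E$ cut out the strict transform $\tilde B$. The divisor $P=\lambda H-E$ has degree zero on $\tilde B$, so it is nef.

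Let $X_2$ be the blow-up of $X_1$ along $\tilde B$, with exceptional divisor $E'\cong B\times\mathbb P^1$. The divisor $M=eH-E-E'$ is base point free, and it is trivial on each $B\times\{\mathrm{pt}\}$.

Let $\varphi\in\mathfrak p^{(n)}$ be a form of degree $j$ with multiplicity $i$ along $B$. If $i\ge n$, then $\varphi\in(f,g)^{(n)}=(f,g)^n$. If $i<n$, then $\varphi$ is a section of
$$L=jH-nE-iE'=\alpha H+(n-i)P+iM,\qquad \alpha=j-(n-i)\lambda-ie,$$
that is nonzero on a general $B\times\{\mathrm{pt}\}$. Since $P|_B$ is non-torsion of degree zero, this forces $\alpha>0$.

The nef classes $H,P,M$ form a basis of $N^1(X_2)$. Hence $L$ is ample on $X_2$ if $i>0$, and likewise on $X_1$ if $i=0$. Serre vanishing gives $H^0(rL)=\sum x_lH^0(rL-H)$ for $r\gg0$. Thus $\varphi^r\in\mathfrak m\mathfrak p^{(rn)}$.

So $f\tau$ and $g\tau$ generate $\mathcal F(\mathfrak p)_{\rm red}$. In both cases $j\ge ne$, so $\mathfrak m\mathfrak p^{(n)}$ vanishes in degree $ne$. Hence these two generators are algebraically independent. ∎

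**Proposition 6.3.** *For each $d\ge4$ there are homogeneous, geometrically prime ideals over ℚ of type $(d,2,d-1)$, one with non-Noetherian and one with Noetherian symbolic Rees algebra.*

*Proof.* Put $S=\mathbb Q[x_1,\dots,x_d]$ and $r=d-2$. Let $M$ be an $(r+1)\times r$ matrix with rows numbered $0,\dots,r$. Its entries in rows $0$ and $1$ are general elements of $\mathfrak q_eS_1$. Its other entries are general cubics. Let $f_0,\dots,f_r$ be the signed maximal minors, and let $J$ be the ideal they generate.

*The prime.* At each point of $U=\mathbb A^d\setminus V(\mathfrak qS)$, the allowed matrices take all possible values. By generic transversality, the corank $c$ locus in $U$ is empty or smooth of codimension $c(c+1)$.

Apply Bertini's theorem to the $r+1$ equations $M(x)y=0$ on $(\mathbb P^{d-1}\setminus V(\mathfrak qS))\times\mathbb P^{r-1}$. Their zero set is geometrically irreducible of dimension $d-3\ge1$. So the ideal $\mathfrak p$ of the closure of $V(J)\cap U$ is geometrically prime of height two.

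*Its analytic spread.* Define $W\subset\mathbb A^d\times\mathbb P^r$ by $(X_0,\dots,X_r)M=0$, and let $\operatorname{Spec}D$ be its chart $X_r=1$. Let $U_1\subset U$ be the locus of corank at most one. On $U_1$ we have $J=\mathfrak p$, and $W$ is the blow-up of this smooth center.

The rest of $\operatorname{Spec}D$ has dimension at most $d-2$:

* Over the corank $c\ge2$ locus in $U$, its dimension is at most $d-c^2$.
* Over $V(\mathfrak qS)\setminus\{0\}$, the general last row imposes $r$ conditions on a space of dimension $d-2+r$.
* The fiber over the origin is $\mathbb A^r$.

Thus $D$ is an irreducible complete intersection that is regular in codimension one. It is therefore a normal domain, and $f_i=X_if_r$ in $D$.

For $\varphi\in\mathfrak p^{(n)}$, the function $\varphi/f_r^n$ is regular over $U_1$, and so belongs to $D$. The rule $\varphi\tau^n\mapsto(\varphi/f_r^n)Z^n$ gives a homomorphism
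$$\mathcal F(\mathfrak p)\to (D/(x)D)[Z]=\mathbb Q[X_0,\dots,X_{r-1},Z].$$
Its image contains $Z$ and all $X_iZ$. By Lemma 2.1 and (1), $\ell_s(\mathfrak p)=d-1$.

*Infinite generation for $d=4$.* The two cubics have no common zero on $B$. So $f_0,f_1$ are a transverse pair of degree $e+4$, and $f_2\in(f_0,f_1)$ along $B$. Since $\deg f_2=2e+2\le2(e+4)-22/5$, Lemma 6.1 applies.

*Infinite generation for $d\ge5$.* Localize at $Q=(x_1,\dots,x_4)$, taking $K=\mathbb Q(x_5,\dots,x_d)$. The last $r-1$ rows have full rank at $Q$, so $J_Q=(f_0,f_1)$. Specializing $x_5,\dots,x_d$ to general values turns the degree $e$ forms of $f_0,f_1$ into a general pair in $\mathfrak q_e$. These forms are therefore transverse over $K$. By Lemma 6.1, $T(\mathfrak pS_Q)$ is not Noetherian, so neither is $T(\mathfrak p)$.

*The Noetherian example.* Take all entries to be general cubics, and put $U=\mathbb A^d\setminus\{0\}$. The computation of the analytic spread now applies on every chart of $W$. It gives $\ell_s(\mathfrak p)=d-1$ and $\mathfrak p^{(n)}=H^0(W,J^n\mathcal O_W)=\overline{J^n}$. ∎

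## 7. A non-Noetherian branch of type (4,3,3)

We place a branch on the cone over a rational curve $C\subset\mathbb P^3$. The splitting of the conormal bundle of $C$ will give $\ell_s=3$. A cubic meeting $C$ in many points will obstruct finite generation. In this section $B$ is the cuspidal cubic $(1:z:z^3:0)$.

**Lemma 7.1.** *For $\kappa\gg0$ there is a smooth curve $C\cong\mathbb P^1_{\mathbb Q}$ in $\mathbb P^3$ such that:*

* *(a) $C$ meets $B$ in exactly $\kappa$ points. Their parameters $z$ are positive real numbers, and the two curves have distinct tangent lines at each.*
* *(b) $i(\gamma,\mathcal I_C)\le\frac{2\kappa}9\deg\gamma$ for every integral curve $\gamma\ne B,C$ in $\mathbb P^3_{\mathbb C}$.*

*Proof.* Regard $a(t)=(1,t^3,t^9,0)$ as a vector of binary forms of degree 9, and let $b(t)$ be a general such vector. Define
$$\nu:\mathbb P^1\times\mathbb P^1\to\mathbb P^3,\qquad (t,\theta)\mapsto\theta_0a(t)+\theta_1b(t).$$
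The vectors $a(t)$ and $b(t)$ are independent for every $t$. So $\nu$ is a finite morphism that embeds each $\{t\}\times\mathbb P^1$. It maps $B_0=\{\theta_1=0\}$ onto $B$, and it is an immersion at general points of $B_0$. The preimage of the plane $x_4=0$ consists of $B_0$ and rulings, so $B_0$ is the only curve mapping onto $B$.

We may prescribe the values of $b$ at three points, or its first jet at one point. Counting conditions gives the following off $B_0$:

* $\nu$ fails to be an immersion at only finitely many points (2 conditions on 2 parameters).
* Pairs of distinct points with the same image form a set of dimension at most one (3 conditions on 4 parameters).
* There are only finitely many such triples (6 conditions on 6 parameters).

Thus $\nu$ is the normalization of a surface $Y$ of degree 18. It has at most two points over a general point of any curve other than $B$. Let $\mathfrak c\subset\mathcal O_Y$ be the conductor, and choose $c\ge18$ with $\mathfrak c(c)$ globally generated.

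Take $\kappa\ge9c$. Let $C_0$ be the curve $P(t)\theta_0=Q(t)\theta_1$, with $P,Q$ general of degree $\kappa$. We may take $P$ close to $\prod_{i=1}^\kappa(t-i)$, so that its roots are positive. The linear system of $C_0$ is very ample. So $C_0$ avoids the non-immersive points and contains no pair of points with the same image. Hence $C=\nu(C_0)\cong\mathbb P^1$ is smooth. Note that $\frac\kappa9\nu^*H-C_0$ is nef.

Now let $\gamma\ne C$ be an integral curve. If $\gamma\not\subset Y$, then $i(\gamma,\mathcal I_C)\le18\deg\gamma$.

If $\gamma\subset Y$ but $\gamma\not\subset V(\mathfrak c)$, the inclusion $\mathfrak c\cdot\nu_*\mathcal O(-C_0)\subset\mathcal I_C\mathcal O_Y$ gives $i(\gamma,\mathcal I_C)\le(c+\kappa/9)\deg\gamma$.

There remain the finitely many curves $\gamma\subset V(\mathfrak c)$, among them $B$. Let $\gamma'$ be the union of the curves in $\nu^{-1}(\gamma)$. The general curve $C_0$ meets $\nu^{-1}(\gamma)$ only at general points of $\gamma'$, and does so transversally. Hence $C$ and $\gamma$ have distinct tangents where they meet, and $i(\gamma,\mathcal I_C)=C_0\cdot\gamma'$. This number is $\kappa$ for $\gamma=B$. Otherwise it is at most $\frac\kappa9\cdot2\deg\gamma$. ∎

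Fix such a curve $C$, of degree $\delta$. Parametrize it by a vector $A(u,v)$ of forms over ℚ, chosen so that the point $p=\{u=0\}$ is not on $B$.

**Proposition 7.2.** *Let $N=q\delta$ with $q\gg0$. The ideal $\mathfrak p\subset\mathbb Q[x_1,\dots,x_4]$ of the curve $\xi\mapsto\xi^NA(\xi,1)$ has type $(4,3,3)$, and $T(\mathfrak p)$ is not Noetherian.*

*Proof.* **Step 1: a weighted order along $C$.** Split the conormal bundle as
$$\mathcal I_C/\mathcal I_C^2=M_1\oplus M_2,\qquad M_i=\mathcal O_{\mathbb P^1}(-a_i).$$
Here $0<a_1\le a_2$ and $a_1+a_2=4\delta-2$. Put $b_i=N-a_i$. For large $q$ we have $(\delta+1)b_2>\delta b_1>0$, and in particular $2b_2>b_1$.

Locally choose generators $y_1,y_2$ of $\mathcal I_C$ lifting generators of $M_1,M_2$. Put $\mathfrak a_m=(y^\alpha:b\cdot\alpha\ge m)$. The $y_i$ are unique up to units and $\mathcal I_C^2$, and $2b_2>b_1$. So these ideals glue, and
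$$\mathfrak a_m/\mathfrak a_{m+1}=\bigoplus_{b\cdot\alpha=m}M^\alpha,\qquad M^\alpha=M_1^{\alpha_1}\otimes M_2^{\alpha_2}.$$
We write sections of $M^\alpha(jH)$ as $Y^\alpha$ times binary forms of degree $\delta j-a\cdot\alpha$.

Pull these ideals back by the projection $X\to\mathbb P^3$. At $p$, use formal coordinates $\xi,y_1,y_2$ on $\mathbb P^3$ and a fiber coordinate $s$, chosen so that over $C$ the point $(\xi,s)$ is $sA(\xi,1)$. The strict transform of our curve has ideal $(y_1,y_2,s-\xi^N)$. Hence $\varphi\in\mathfrak p^{(n)}$ if and only if, for $|\alpha|<n$, the coefficient of $y^\alpha$ in $\varphi$ is divisible by $(s-\xi^N)^{n-|\alpha|}$.

Give a term $c(\xi)s^jy^\alpha$ the weight $\delta j+b\cdot\alpha$. Consider a term of least weight $\omega$ in a nonzero $\varphi\in\mathfrak p^{(n)}$. It is the lowest term in $s$ of the coefficient of $y^\alpha$. So $c$ vanishes to order at least $N\max(n-|\alpha|,0)$.

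On the other hand, $c$ is the local expression of a component of the leading class of $\varphi_j$ for the filtration $\mathfrak a_\bullet$. It is thus a global section of $M^\alpha(jH)$, which has degree $\omega-N|\alpha|$. Therefore $\omega\ge Nn$, that is,
$$\varphi_j\in\mathfrak a_{Nn-\delta j}\quad\text{for all }j.\tag{5}$$
Moreover, the terms of weight $Nn$ make up a form of degree $n$ in $u^N,Y_1,Y_2$. This step is equally valid over ℂ.

**Step 2: the analytic spread.** Taking the terms of weight $Nn$ defines a homomorphism $\mathcal F(\mathfrak p)\to\mathbb Q[u^N,Y_1,Y_2]$.

For large $q$, Serre vanishing gives forms of degrees $q$ and $q+1$ that restrict on $C$ to $u^N$ and $v^{N+\delta}$. Their difference $g$ lies in $\mathfrak p$ and maps to $u^N$.

Likewise, for $i=1,2$, there are forms in $\mathcal I_C^\delta$ of degrees $q+a_i$ and $q+a_i+1$ whose classes modulo $\mathcal I_C^{\delta+1}$ are $u^NY_i^\delta$ and $v^{N+\delta}Y_i^\delta$. At $p$, their difference lies in $((s-\xi^N)y_i^\delta)+(y_1,y_2)^{\delta+1}$. It therefore belongs to $\mathfrak p^{(\delta+1)}$. It maps to $u^NY_i^\delta$, because $(\delta+1)b_2>\delta b_1$.

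These three images are algebraically independent. By Lemma 2.1 and (1), $\ell_s(\mathfrak p)=3$.

**Step 3: condition (c) of Lemma 2.4.** By Lemma 2.2 we may now work over ℂ. At a point $z\in B\cap C$, put $\beta_z=b_1$ if $y_1|_B$ has order one. Otherwise $y_2|_B$ has order one, and we put $\beta_z=b_2$.

Since $b_2\le b_1<2b_2$, the ideal $\mathfrak a_m\mathcal O_B$ has order at least $m/\beta_z$ at $z$. Equality holds if $b_1b_2\mid m$. Define
$$\sigma=\sum_z\frac1{\beta_z},\qquad\lambda=\frac{\sigma N}{3+\sigma\delta},\qquad\mu=N-\delta\lambda.$$
Then $\sigma\mu=3\lambda$. As $q\to\infty$ we have $\lambda\to\kappa/3$, so we may assume $\lambda>2\kappa/9>4$. Since $a_2<4\delta$, this gives $\mu\le b_2$.

Suppose $\varphi\in\mathfrak p^{(n)}$ with $n\geq 1$ and $j=o(\varphi)\le\lambda n$. By (5), $\varphi_j|_B$ has at least $\sigma\mu n=3\lambda n\ge3j$ positive roots, counted with multiplicity. This contradicts (∗).

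**Step 4: conditions (a) and (b).** Choose $n_0$ so that $j=n_0\lambda$ is an integer and $m_0=n_0\mu$ is a multiple of $b_1b_2$. View $g$ as a section $\tilde g$ of $\mathcal O_X(qH)$, and put
$$\mathcal J_m=\sum_{i=0}^{n_0}\tilde g^{\,n_0-i}(\mathcal I_C^i\cap\mathfrak a_m)\mathcal O_X,\qquad\mathcal J=\mathcal J_{m_0}.$$
Since $\mu\le b_2$, we have $\mathcal I_C^{n_0}\mathcal O_X\subset\mathcal J\subset(\tilde g,\mathcal I_C)^{n_0}$. This gives (a). Together with Lemma 7.1, it gives (b) for all curves other than $B$ and $C$.

At the points of $B\cap C$ the section $\tilde g$ is a unit, so $\mathcal J=\mathfrak a_{m_0}\mathcal O_X$ there. Hence $i(B,\mathcal J)=m_0\sigma=n_0\lambda\deg B$.

Finally, filter $\mathcal J\otimes\mathcal O_C$ by the images of the $\mathcal J_m$ with $m\ge m_0$. This filtration is finite, because $\mathcal I_C^{n_0+1}\mathcal O_X\subset\mathcal I_C\mathcal J$. Its $m$-th factor is locally generated by the elements $\tilde g^{\,n_0-|\alpha|}y^\alpha$ with $b\cdot\alpha=m$ and $|\alpha|\le n_0$. So that factor is a quotient of the sum of the corresponding line bundles $M^\alpha(-(n_0-|\alpha|)qH)$.

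After twisting by $jH$, each of these line bundles has degree
$$\delta j-a\cdot\alpha-(n_0-|\alpha|)N=m-m_0\ge0.$$
On $\mathbb P^1$, globally generated coherent sheaves have $H^1=0$, so extensions of such sheaves are globally generated. Thus $\mathcal J(jH)\otimes\mathcal O_C$ is globally generated, and Lemma 2.4 applies. ∎

## 8. Proof of Theorem A

**Necessity.** Primes of height $0$, $1$ or $d$ have Noetherian symbolic Rees algebras. The remaining restrictions are (1) and Theorem B.

**Existence.** Write $\hat R=k[[x_1,\dots,x_d]]$ with $x_i\in R$. Each prime constructed in Sections 5–7 is defined by polynomials over ℚ and stays prime in the power series ring over $k$:

* For the homogeneous primes, the associated graded ring of the quotient is a domain.
* For the parametrized curves, $0$ is the only parameter value mapping to the origin. So the completed coordinate ring embeds in $k[[t]]$.

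For a non-Noetherian example, start from the following prime.

| Required type | Starting type | Source |
|---|---|---|
| $\ell<h$ | $(h+1,h,\ell)$ | Proposition 5.1 |
| $\ell=h=2$, $d\ge4$ | $(4,2,2)$ | Proposition 6.2 |
| $\ell=h\ge3$ | $(4,3,3)$ | Proposition 7.2 |
| $\ell>h$ | $(\ell-h+3,\ 2,\ \ell-h+2)$ | Proposition 6.3 |

In each case, either the reduced fiber cone is a polynomial ring, or $\ell_s$ attains the upper bound in (1). By Lemma 2.2 and (1), the starting type is therefore unchanged in the power series ring over $k$. For the same reason, each application of Lemma 2.3 raises all three entries of the type by exactly one.

Apply Lemma 2.3 until the height is $h$. The analytic spread is then $\ell$, and at most $d$ variables have been used. Extend the prime to $\hat R$; by Lemma 2.2 the fiber cone does not change.

The resulting prime is generated by polynomials over ℚ in the $x_i$, so it is extended from an analytically irreducible prime of $R$. By Lemma 2.2, that prime has type $(d,h,\ell)$ and a non-Noetherian symbolic Rees algebra.

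For Noetherian examples, take $(x_1,\dots,x_h)$ if $\ell=h$. If $\ell>h$, apply the same procedure to the Noetherian example of Proposition 6.3. ∎
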